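\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\fin}{\operatorname{fin}}

\begin{document}

\title{$h$-polynomials of reduction trees without embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'esz\'aros expressed shifted reduced forms in the subdivision algebra as $h$-polynomials of reduction trees, assuming that the trees are strongly embeddable. We define a multivariate $h$-polynomial with nonnegative coefficients for every reduction tree. It equals the shifted reduced form for all trees when $x_{ij}$ depends only on $i$, and in all the variables $x_{ij}$ when the leaves form a triangulation. For trees given by a priority order on the reductions, the parameters of the algebra may be independent as well. We prove that every reduction tree gives a shellable dissection, and that every priority order gives a regular flag triangulation. This answers M\'esz\'aros's question on the regularity of her canonical triangulation. We then characterize the graphs that have a reduced form with the positivity conjectured by A.~N.~Kirillov. For the complete graph on at least five vertices, his conjecture fails for every reduced form. A shifted version holds for all trees that give triangulations.
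\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Replacing a variable $\beta$ by $\beta-1$ usually destroys the nonnegativity of the coefficients of a polynomial. When nonnegativity survives, one hopes for a formula that makes it visible. This paper gives such a formula for reduced forms in the subdivision algebra.

The subdivision algebra is the abelianization of Kirillov's quasi-classical Yang--Baxter algebra \cite{K}. A reduced form of a monomial is obtained by applying the substitutions
\[
x_{ij}x_{jk}\longmapsto x_{ik}(x_{ij}+x_{jk}+\beta_i),\qquad i<j<k,
\]
for as long as possible. The choices made are recorded in a reduction tree, whose leaves dissect a flow polytope. M\'esz\'aros \cite{M1} showed that certain reduction orders give regular triangulations of Danilov, Karzanov and Koshevoy \cite{DKK}. She deduced that every reduced form becomes an $h$-polynomial when all $x_{ij}=1$ and all $\beta_i=\beta-1$. Grinberg \cite{G} and M\'esz\'aros and St.~Dizier \cite{MS} proved that, with a single parameter $\beta$, the specialization $x_{ij}=t_i$ is independent of the tree.

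In general the reduced form does depend on the tree. This situation is the subject of \cite{M2}, our starting point. There M\'esz\'aros shells one canonical triangulation, asks whether it is regular, and attaches an $h$-polynomial to each tree with the strong embeddable property. Her main theorems identify it with the shifted reduced form at $x_{ij}=1$. Under the further hypothesis of extra strong embeddability she retains the single variable $x_{1n}$, which gives Kirillov's Conjecture 7 (A) for such trees. She also exhibits a tree of $K_4$ for which the conjecture fails.

We define an \textbf{$h$-polynomial for every reduction tree} and prove that it equals the shifted reduced form, see Theorem \ref{main}. For an arbitrary tree the identity holds with $x_{ij}=1+t_i$. If the leaves form a triangulation, it holds in all the variables $x_{ij}$. If the tree comes from any priority order on the reductions, as the canonical tree does, it holds \textbf{in all variables and all parameters at once}. In the last two cases Theorem \ref{unshift} determines exactly which variables need to be shifted. On the geometric side, \textbf{every reduction tree is shellable} (Theorem \ref{shell}), and \textbf{the canonical triangulation is regular}, as is that of any priority order (Theorem \ref{regular}).

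As an application, Theorem \ref{kir} \textbf{decides for every graph whether some reduced form has Kirillov's positivity property}. For $K_n$ with $n\geq5$ none does, so these graphs have no reduction tree with the extra strong embeddable property. The conjecture becomes true for all triangulating trees once $t$ is replaced by $1+t$. It is natural to hope that this corrected statement holds for every tree, but Theorem \ref{bad} disproves that.

New weights are needed for the multiparameter identity. As stated in the arXiv version of \cite{M2}, whose numbering we use, Theorems 10, 13, 15 and 16 fail when the $\beta_i$ are independent; see Example \ref{path} and Proposition \ref{multi}. Their one-parameter cases are unaffected. Theorem \ref{main} proves the nonnegativity asserted in Theorem 10 there.

We borrow two ideas. The substitution $x=1+y$ is a form of the inclusion-exclusion behind Stanley's local $h$-polynomials \cite{S}, which Athanasiadis \cite[Proposition 6.1]{A} followed along edge subdivisions. Our shelling combines half-open decompositions \cite{KV} with the visibility order of a binary space partition \cite{FKN}. Shellings of dissections also appear in \cite{KT}.

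Section \ref{sec:def} fixes notation, and Section \ref{sec:shell} treats shellings. Section \ref{sec:h} proves the main identity, and Section \ref{sec:unshift} refines its positivity. Section \ref{sec:kir} concerns Kirillov's conjecture. Section \ref{sec:sharp} shows that our hypotheses cannot be dropped. The proof of regularity is in the Appendix.

\section{Definitions and preliminaries}\label{sec:def}

\subsection{Reduction trees and reduced forms}
Let $G$ be a loopless graph on $[n]$, $n\geq 2$, with edge set $E$. Multiple edges are allowed, and every edge is directed towards its larger endpoint. A \textbf{path} is a directed path $p$ with at least one edge. We write $\ini(p)$ and $\fin(p)$ for its endpoints and identify $p$ with its indicator vector in $\R^E$. A set of paths is viewed as a graph with one edge $(\ini(p),\fin(p))$ for each member $p$.

A pair $(a,b)$ of paths is \textbf{reducible} if $\fin(a)=\ini(b)$. The concatenation $ab$ then has indicator vector $a+b$. A set of paths is \textbf{alternating} if it contains no reducible pair.

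\begin{definition}
Let the set $H$ contain a reducible pair $(a,b)$, and put $v=ab$. \textbf{Reducing} this pair produces the left, right and middle children
\[
H_1=(H\setminus\{b\})\cup\{v\},\qquad H_2=(H\setminus\{a\})\cup\{v\},\qquad H_3=(H\setminus\{a,b\})\cup\{v\}.
\]
A \textbf{partial reduction tree} of $G$ is obtained from the root $E$ by repeatedly giving some leaf three children in this way. It is a \textbf{reduction tree} if all its leaves are alternating. A node is \textbf{full dimensional} if it has $|E|$ elements.
\end{definition}

The process terminates, since a left or right step increases the total length of the paths and a middle step decreases their number. We also use trees rooted at subsets of nodes. Whenever a non-leaf node $H$ is under discussion, $(a,b)$ denotes the pair reduced there and $v=ab$.

Take a variable $x_p$ for each path and a parameter $\beta_{a,b}$ for each reducible pair. Put $\bb=(\beta_{a,b})$ and
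\[
y_p=x_p-1,\qquad x^F=\prod_{p\in F}x_p,\qquad y^F=\prod_{p\in F}y_p.
\]

\begin{definition}
The \textbf{reduced form} of a partial reduction tree $R$ is
\[
Q_R(\x;\bb)=\sum_{L}x^L\prod\beta_{a,b}.
\]
The sum is over all leaves, and the product is over the middle steps between the root and $L$. We write $Q_R(\x;\beta)$ when all parameters equal $\beta$.
\end{definition}

Setting $x_p=x_{\ini(p),\fin(p)}$ and $\beta_{a,b}=\beta_{\ini(a)}$ recovers the reduced forms of \cite{M2}.

\begin{definition}
Fix a list of some or all of the reducible pairs of paths of $G$. At each node, reduce the first listed pair that the node contains, and stop if there is none. A partial reduction tree obtained in this way is \textbf{ordered}.
\end{definition}

Every priority order on the triples $i<j<k$ gives an ordered tree, once ties between parallel edges are broken by a fixed order. The \textbf{canonical tree} $R_G^{\cO}$ of \cite{M2} is the case in which we prefer the smallest $j$, then the smallest $i$, and then the largest $k$.

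\subsection{Cones and flow polytopes}
The sets $H_1$ and $H_2$ generate the same lattice as $H$, and $H_3\subset H_1$. Hence every subset $F$ of a node is part of a basis of $\Z^E$. For $f$ in the span of $F$ write $f=\sum_{p\in F}f_F(p)\,p$. Let $C_F$ be the cone on which all these coordinates are nonnegative, and $C_F^\circ$ the cone on which all are positive. The identities
\begin{equation}\label{coord}
\lambda a+\nu b=(\lambda-\nu)a+\nu v=(\nu-\lambda)b+\lambda v
\end{equation}
show that, if $F$ contains the reducible pair $(a,b)$, then
\begin{equation}\label{cut}
C_F=C_{F_1}\cup C_{F_2},\qquad C_{F_1}\cap C_{F_2}=C_{F_3},\qquad C_F^\circ=C_{F_1}^\circ\sqcup C_{F_2}^\circ\sqcup C_{F_3}^\circ.
\end{equation}

For $f\in\R^E$, let $\delta_i(f)$ be the outflow minus the inflow at the vertex $i$. Write $r^+=\max(r,0)$. If $F$ is alternating and $f\in C_F$, then
\begin{equation}\label{net}
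\delta_i(f)^+=\sum_{p\in F,\ \ini(p)=i}f_F(p),\qquad (-\delta_i(f))^+=\sum_{p\in F,\ \fin(p)=i}f_F(p).
\end{equation}

Form $\widetilde G$ by adding the edges $(0,i)$ and $(i,n+1)$ for all $i\in[n]$. The \textbf{flow polytope} $\F_{\widetilde G}$ consists of the nonnegative unit flows from $0$ to $n+1$. Let $\pi$ restrict a flow to $E$, and put $\Sigma_F=\F_{\widetilde G}\cap\pi^{-1}(C_F)$.

A flow with restriction $f$ has the values $\delta_i(f)^++r_i$ on $(0,i)$ and $(-\delta_i(f))^++r_i$ on $(i,n+1)$, for unique $r_i\geq0$. By \eqref{net}, if $F$ is alternating then $\Sigma_F$ is a unimodular simplex. Its vertices are the routes $0\to p\to n+1$ for $p\in F$ and $0\to i\to n+1$ for $i\in[n]$. Thus the full dimensional leaves of a reduction tree dissect $\F_{\widetilde G}$ into simplices, which need not meet face to face.

\begin{definition}
A partial reduction tree $R$ is \textbf{simplicial} if $C_L\cap C_{L'}=C_{L\cap L'}$ for all leaves $L,L'$. We then write $\Delta(R)$ for the complex of all subsets of leaves.
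\end{definition}

A simplicial reduction tree gives a triangulation of $\F_{\widetilde G}$, namely the join of $\Delta(R)$ with a simplex on $n$ vertices.

\begin{lemma}\label{fan}
Let $R$ be simplicial and let $H$ be a node.
\begin{enumerate}
\item The cones $C_S^\circ$, $S\in\Delta(R)$, partition $\R^E_{\geq0}$.
\item If $S\in\Delta(R)$ and $S\subset C_H$, then $S$ is a subset of a leaf of the subtree rooted at $H$.
\item For $F\subset H$, the cone $C_F^\circ$ is a union of cones $C_S^\circ$ with $S\in\Delta(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cut}, $C_H$ is the union of the cones $C_L$ over the leaves of its subtree. A point of $C_L\cap C_{L'}=C_{L\cap L'}$ has the same support with respect to $L$ and to $L'$. This gives (1). For (2), apply (1) to the point $\sum_{p\in S}p\in C_H$. For (3), note that $C_H$ is a union of cones $C_S^\circ$. On each of them a coordinate $f_H(p)$ is a nonnegative linear function, so it is either identically zero or everywhere positive.
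\end{proof}

The next lemma contains the invariance theorem of \cite{G,MS}. We prove the form that we need.

\begin{lemma}\label{inv}
Let $F$ be a subset of a node. Suppose that $C_F^\circ$ is a finite disjoint union of cones $C_S^\circ$, where each $S$ is an alternating set of paths contained in a basis of $\Z^E$. Then $\sum_S\prod_{p\in S}t_{\ini(p)}$ depends only on $F$. In particular, for $x_p=t_{\ini(p)}$ the polynomial $Q_T(\x;\beta)$ is the same for all reduction trees $T$ with root $F$.
\end{lemma}

\begin{proof}
By \eqref{net},
\[
\sum_{f\in C_F^\circ\cap\Z^E}\ \prod_i\xi_i^{\delta_i(f)^+}=\sum_S\prod_{p\in S}\frac{\xi_{\ini(p)}}{1-\xi_{\ini(p)}},
\]
and the fractions $\xi_i/(1-\xi_i)$ are algebraically independent. The last assertion follows from \eqref{cut}, because a leaf $L$ carries the factor $\beta^{|F|-|L|}$.
\end{proof}

\section{Regular triangulations and shelling arbitrary reduction trees}\label{sec:shell}

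This section contains our two geometric results. The first answers the question raised in \cite[Section 3]{M2}. Its proof, given in the Appendix, uses only Section \ref{sec:def}.

\begin{theorem}\label{regular}
Every ordered partial reduction tree is simplicial. Every ordered reduction tree, and in particular $R_G^{\cO}$, gives a regular flag unimodular triangulation of $\F_{\widetilde G}$.
\end{theorem}

Shellability needs no hypothesis on the tree. Fix $q\in\R^E_{>0}$ with coordinates linearly independent over $\mathbb{Q}$. Traverse the full dimensional nodes depth first. At a node $H$, visit the left child first if $q_H(a)>q_H(b)$, and the right child first otherwise. Let $L_1,\dots,L_N$ be the full dimensional leaves in the resulting order, and put
\[
D(L)=\{p\in L: q_L(p)<0\}.
\]

\begin{theorem}\label{shell}
For every reduction tree $R$ this order is a shelling of the dissection:
\begin{equation}\label{shelling}
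\Sigma_{L_k}\cap(\Sigma_{L_1}\cup\dots\cup\Sigma_{L_{k-1}})=\bigcup_{p\in D(L_k)}\Sigma_{L_k\setminus\{p\}}.
\end{equation}
Moreover $Q_R(\one;\beta-1)=\sum_k\beta^{|D(L_k)|}$. If $R$ is simplicial, then
\begin{equation}\label{product}
Q_R(\x;\beta-1)=\sum_{k=1}^N x^{L_k\setminus D(L_k)}\prod_{p\in D(L_k)}(y_p+\beta).
\end{equation}
\end{theorem}

\begin{proof}
Let $f\in\R^E_{\geq0}$. No nonzero rational linear form vanishes at $q$. So there is a unique full dimensional leaf $L(f)$ whose open cone contains $f+\varepsilon q$ for all small $\varepsilon>0$. For a full dimensional leaf $L$ with $f\in C_L$, we have $L(f)=L$ exactly when $f_L(p)>0$ for all $p\in D(L)$.

To prove \eqref{shelling} it therefore suffices to show that $L(f)$ is the first leaf whose closed cone contains $f$. Let $L'\neq L(f)$ be another full dimensional leaf with $f\in C_{L'}$, and let $H$ be the last common ancestor of the two. Then $f\in C_{H_1}\cap C_{H_2}$, so $f_H(a)=f_H(b)$. Hence $f+\varepsilon q$ lies strictly on the side of the child that is visited first, and $L(f)$ precedes $L'$.

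Now sort the points $f\in\R^E_{>0}$ according to the leaf that contains $f-\varepsilon q$. This gives
\begin{equation}\label{halfopen}
\R^E_{>0}=\bigsqcup_{k}\ \bigsqcup_{L_k\setminus D(L_k)\subset S\subset L_k}C_S^\circ.
\end{equation}
Each point on the right is indeed positive, being the sum of $f-\varepsilon q\in C_{L_k}$ and $\varepsilon q$. The open cones of all the leaves also partition $\R^E_{>0}$. By Lemma \ref{inv} the two partitions have equally many cones of each dimension, which gives the formula for $Q_R(\one;\beta-1)$. If $R$ is simplicial, Lemma \ref{fan} (1) shows that the sets $S$ in \eqref{halfopen} are exactly the leaves. This gives \eqref{product}.
\end{proof}

\section{The $h$-polynomial of a partial reduction tree}\label{sec:h}

In this section we define the $h$-polynomial and identify it with the shifted reduced form. The definition involves only the full dimensional nodes.

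\begin{definition}\label{hdef}
Let $H'$ be a full dimensional node of a partial reduction tree $R$, and mark a subset $F\subset H'$. Walk from $H'$ up to the root. On passing from a child to its parent, where $(a,b)$ was reduced and $v=ab$, apply these two rules in order.
\begin{enumerate}
\item If the child is the right child and $b$ is unmarked, record $\beta_{a,b}$ and mark $v$.
\item If $v$ is marked, remove its mark and mark both $a$ and $b$.
\end{enumerate}
All other marks are kept. Let $\mu(H',F)$ be the product of the recorded parameters. The \textbf{$h$-polynomial} of $R$ is
\[
h(R;\y,\bb)=\sum_{L}\sum_{F\subset L}\mu(L,F)\,y^F,
\]
where $L$ runs over the full dimensional leaves.
\end{definition}

At $\y=\mathbf0$ this is a sum of one monomial for each full dimensional leaf.

\begin{theorem}\label{main}
The identity
\[
Q_R(\one+\y;\bb-\one)=h(R;\y,\bb)
\]
holds in each of the following cases.
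\begin{enumerate}
\item[(a)] $R$ is any reduction tree, $y_p=t_{\ini(p)}$ for all $p$, and all parameters equal $\beta$.
\item[(b)] $R$ is a simplicial partial reduction tree, and all parameters equal $\beta$.
\item[(c)] $R$ is an ordered partial reduction tree, with no specialization.
\end{enumerate}
In each case the left side therefore has nonnegative integer coefficients.
\end{theorem}

The hypotheses enter only through the following lemma. It says that subsets of nodes can be reduced consistently throughout the tree.

\begin{lemma}\label{phi}
In each case of Theorem \ref{main}, with the specialization given there, one can assign a polynomial $\Phi(F)$ to every set $F$ that is contained in some node of $R$, so that:
\begin{enumerate}
\item $\Phi(F)=x^F$ if $F$ is contained in a leaf;
\item $\Phi(F)=\Phi(F_1)+\Phi(F_2)+(\beta_{a,b}-1)\Phi(F_3)$ if $(a,b)$ is reduced at a node $H$ and $\{a,b\}\subset F\subset H$.
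\end{enumerate}
\end{lemma}

\begin{proof}
Note that $F_i\subset H_i$ in (2), so the condition makes sense.

In case (a), put $\Phi(F)=Q_T(\x;\beta-1)$ for any reduction tree $T$ with root $F$. By Lemma \ref{inv} the choice of $T$ is immaterial. For (2), choose $T$ to begin with $(a,b)$. For (1), note that subsets of leaves are alternating.

In case (b), put $\Phi(F)=\sum_S(\beta-1)^{|F|-|S|}x^S$, summed over the $S\in\Delta(R)$ with $C_S^\circ\subset C_F^\circ$. Both properties follow from Lemma \ref{fan} and \eqref{cut}.

In case (c), put $\Phi(F)=Q_T(\x;\bb-\one)$, where $T$ is the tree with root $F$ built from the same list as $R$. A subset of a leaf contains no listed pair, which gives (1). If the first listed pair in $H$ lies in $F$, it is also the first listed pair in $F$. This gives (2).
\end{proof}

We regard $\Phi$ as a map on formal monomials, $x^F\mapsto\Phi(F)$, and extend it linearly over the ring of parameters. Induction from the leaves gives
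\begin{equation}\label{root}
\Phi(x^E)=Q_R(\x;\bb-\one).
\end{equation}
Fix a non-leaf node $H$. Write $g\equiv g'$ if $\Phi(mg)=\Phi(mg')$ for every polynomial $m$ in the variables $x_p$, $p\in H\setminus\{a,b\}$, of degree at most one in each. Lemma \ref{phi} (2) is the first of the following relations. Subtracting $x_a$, and then $y_b$, gives the other two.
\begin{align}
x_ax_b&\equiv x_ax_v+x_v(y_b+\beta_{a,b}),\label{xx}\\
x_ay_b&\equiv x_ay_v+x_v(y_b+\beta_{a,b}),\label{xy}\\
y_ay_b&\equiv x_ay_v+(y_vy_b+\beta_{a,b}x_v).\label{yy}
\end{align}

\begin{proof}[Proof of Theorem \ref{main}]
For a full dimensional node $H$, put $M_H=\sum_{F\subset H}\mu(H,F)y^F$, formed in the unspecialized variables $y_p$. If $H$ is not a leaf, write
\[
M_H=m_0+m_1y_a+m_2y_b+m_3y_ay_b,
\]
where the $m_i$ involve neither $y_a$ nor $y_b$. Checking the four markings of $\{a,v\}$ and the four markings of $\{b,v\}$ in Definition \ref{hdef}, we find
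\[
M_{H_1}=m_0+m_1y_a+m_3x_ay_v,\qquad M_{H_2}=m_2y_b+m_3(y_vy_b+\beta_{a,b}x_v).
\]
By \eqref{yy}, $\Phi(M_H)=\Phi(M_{H_1})+\Phi(M_{H_2})$. At the root we have $M_E=x^E$. At a leaf $L$, Lemma \ref{phi} (1) shows that $\Phi(M_L)$ is the specialization of $M_L$. Summing over the full dimensional leaves and using \eqref{root} completes the proof.
\end{proof}

\begin{example}\label{path}
Let $G$ have the edges $a=(1,2)$, $b=(2,3)$, $c=(3,4)$, and use the parameters $\beta_i$. The canonical tree $T$ reduces $(a,b)$, then $(ab,c)$, then $(b,c)$, wherever each occurs. Its full dimensional leaves and their weights are
\[
\begin{array}{c|ccccc}
L&\{a,ab,abc\}&\{a,c,abc\}&\{b,ab,abc\}&\{b,bc,abc\}&\{c,bc,abc\}\\ \hline
\mu(L,\emptyset)&1&\beta_1&\beta_1&\beta_1^2&\beta_2.
\end{array}
\]
Summing over all leaves gives $Q_T(\one;\bb)=5+4\beta_1+\beta_2+\beta_1^2$. Hence
\[
Q_T(\one;\bb-\one)=1+2\beta_1+\beta_2+\beta_1^2,
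\]
as Theorem \ref{main} predicts. The weights of \cite[Section 5]{M2} for the same leaves are $1,\beta_1,\beta_1,\beta_1,\beta_1\beta_2$. Their sum is a different polynomial, although the two agree when $\beta_1=\beta_2$.
\end{example}

\section{Which variables must be shifted}\label{sec:unshift}

Nonnegativity in $x_p$ is stronger than nonnegativity in $y_p=x_p-1$. In this section we determine when the stronger property holds.

\begin{theorem}\label{unshift}
Assume case (b) or (c) of Theorem \ref{main}, and let $U$ be a set of vertices of $\Delta(R)$. Put $x_p=z_p$ for $p\in U$ and $x_p=1+z_p$ for $p\notin U$. Then $Q_R(\x;\bb-\one)$ lies in $\N[\z,\bb]$ if and only if $U$ is a face of $\Delta(R)$.
\end{theorem}

\begin{proof}
In both cases $R$ is simplicial, by Theorem \ref{regular}.

Suppose first that $U$ is a face. For a full dimensional node $H$ put
\[
U_H=\{p\in H: u_H(p)>0\text{ for some }u\in U\cap C_H\}.
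\]
Let $P_H$ be the set of $\N[\bb]$-linear combinations of products $x^Ay^B$, where $A,B$ are disjoint subsets of $H$ and $B\cap U_H=\emptyset$. We prove $\Phi(P_H)\subset\N[\z,\bb]$ by induction from the leaves. This suffices by \eqref{root}, since $x^E\in P_E$.

If $H$ is a leaf, then $U\cap H\subset U_H$. So $y_p=z_p$ for all $p\in B$, and the claim follows from Lemma \ref{phi} (1).

Suppose $H$ is not a leaf. By Lemma \ref{fan} (2), the face $U\cap C_H$ lies in $C_{H_1}$ or in $C_{H_2}$. Both \eqref{coord} and Lemma \ref{phi} (2) are symmetric in the roles of $a$ and $b$, so we may assume the former. Then every $u\in U\cap C_H$ satisfies $u_H(a)\geq u_H(b)$, with equality if $u\in C_{H_2}$. From \eqref{coord} we obtain:
\begin{enumerate}
\item[(i)] $U_{H_1}\cap H\subset U_H$ and $U_{H_2}\cap H\subset U_H$;
\item[(ii)] $b\notin U_{H_2}$;
\item[(iii)] if $b\in U_H$, then $a\in U_H$;
\item[(iv)] if $b\notin U_H$, then $v\notin U_{H_1}\cup U_{H_2}$.
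\end{enumerate}

Consider a generator $x^Ay^B$ of $P_H$. By expanding $x_p=1+y_p$ we may assume $A\subset U_H$. If the generator does not involve both $a$ and $b$, it lies in $P_{H_1}$ or $P_{H_2}$ by (i). Otherwise, by (iii), it equals $mx_ax_b$, $mx_ay_b$ or $my_ay_b$, with $m$ free of $a$ and $b$. Apply \eqref{xx}, \eqref{xy} or \eqref{yy}, respectively. By (i), (ii) and (iv), $m$ times the first summand on the right lies in $P_{H_1}$, and $m$ times the second lies in $P_{H_2}$. This completes the induction.

For the converse, put $Y(H)=\sum y^S$, summed over the faces $S\in\Delta(R)$ with $S\subset C_H$. By Lemma \ref{fan} (2) and \eqref{cut}, we have $Y(H)=Y(H_1)+Y(H_2)-Y(H_3)$ at every non-leaf node, and $Y(L)=x^L$ at every leaf. Hence
\[
Q_R(\x;-1)=\sum_{S\in\Delta(R)}y^S.
\]
Setting $\bb=\mathbf0$ and $z_p=0$ for $p\notin U$ therefore leaves the polynomial
\[
\sum_{S\in\Delta(R),\ S\subset U}\ \prod_{p\in S}(z_p-1).
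\]
Its coefficients sum to $1$. Each maximal face $S$ inside $U$ contributes the monomial $\prod_{p\in S}z_p$ with coefficient $1$. If $U$ is not a face, there are at least two such $S$, so some coefficient is negative.
\end{proof}

\section{Deciding Kirillov's Conjecture 7 (A) for every graph}\label{sec:kir}

Let $W$ be the set of paths from $1$ to $n$. Write $Q_R(\bb,t)$, or $Q_R(\beta,t)$ in the one-parameter case, for the reduced form with $x_p=t$ for $p\in W$ and $x_p=1$ otherwise. Expand
\[
Q_R(\beta,t)=\sum_{k\geq0}(1+\beta)^kc_k(t).
\]
Kirillov's conjecture \cite[Conjecture 7 (A)]{K}, as quoted in \cite{M2}, asserts that $c_k(t)\in\N[t]$ when $G=K_n$ and $n\geq4$. We disregard the range of $k$ prescribed there. The assertion is then that $Q_R(\beta-1,t)\in\N[\beta,t]$.

Let $K=\{f\in\R^E_{\geq0}:\delta_i(f)=0\text{ for }1<i<n\}$. This is the cone generated by $W$. Its section $\delta_1=1$ is the flow polytope $\F_G$ of $G$ itself, whose lattice points are the members of $W$.

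\begin{theorem}\label{kir}
For every reduction tree of $G$, the polynomial $c_0$ is determined by the Ehrhart series of $\F_G$:
\begin{equation}\label{ehr}
c_0\Big(\frac1{1-\xi}\Big)=\sum_{f\in K\cap\Z^E}\xi^{\delta_1(f)}.
\end{equation}
Moreover, the following are equivalent.
\begin{enumerate}
\item Some reduction tree $R$ of $G$ has $Q_R(\beta-1,t)\in\N[\beta,t]$.
\item The set $W$ is linearly independent; that is, $\F_G$ is a simplex or is empty.
\item No vertex $1<j<n$ has both at least two paths from $1$ and at least two paths to $n$.
\item Every simplicial reduction tree of $G$ has $Q_R(\beta-1,t)\in\N[\beta,t]$, and every ordered one has $Q_R(\bb-\one,t)\in\N[\bb,t]$.
\end{enumerate}
\end{theorem}

\begin{proof}
For an alternating leaf $L$, equation \eqref{net} gives
\begin{equation}\label{face}
K\cap C_L=C_{L\cap W}.
\end{equation}
For a node $H$, let $Z(H)$ be the sum of $\xi^{\delta_1(f)}$ over $f\in K\cap C_H\cap\Z^E$. By \eqref{cut}, $Z(H)=Z(H_1)+Z(H_2)-Z(H_3)$. By \eqref{face}, $Z(L)=(1-\xi)^{-|L\cap W|}$ at a leaf. The same recursion and leaf values compute $c_0(t)=Q_R(-1,t)$ at $t=1/(1-\xi)$. This proves \eqref{ehr}.

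(1)$\Rightarrow$(2). By \eqref{ehr}, $c_0(1)=1$. So if $c_0\in\N[t]$, then $c_0=t^r$ for some $r$, and the Ehrhart series is $(1-\xi)^{-r}$. The order of its pole at $\xi=1$ is $\dim K$, and its coefficient of $\xi$ is $|W|$. Hence $|W|=r=\dim K$.

(2)$\Rightarrow$(4). The point $\sum_{w\in W}w$ lies in $C_L$ for some leaf $L$, and hence in $C_{L\cap W}$ by \eqref{face}. Linear independence forces $W\subset L$. Now apply Theorem \ref{unshift} with $U=W$.

(4)$\Rightarrow$(1). Take the canonical tree.

(2)$\Leftrightarrow$(3). Distinct paths $a,a'$ from $1$ to $j$ and distinct paths $b,b'$ from $j$ to $n$ give the linear relation $ab+a'b'=ab'+a'b$. Conversely, assume (3) and $|W|\geq2$. Given $w\in W$, let $j$ be its first vertex that has at least two paths from $1$, and let $e$ be the edge of $w$ entering $j$. The part of $w$ before $e$ is determined by $e$, by the choice of $j$. The part after $e$ is determined by $e$ because of (3). So $w$ is the only member of $W$ using $e$, and $W$ is independent.
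\end{proof}

\begin{corollary}\label{complete}
For $n\geq5$, Kirillov's conjecture fails for every reduction tree of $K_n$, already at $k=0$. For $n=4$ it holds for every simplicial reduction tree. For every graph and every simplicial reduction tree, $c_k(1+t)\in\N[t]$ for all $k$.
\end{corollary}

\begin{proof}
Condition (3) holds for $K_4$, and it fails at $j=3$ for $n\geq5$. The proof of (1)$\Rightarrow$(2) used only $c_0$. The last assertion follows from Theorem \ref{main} (b).
\end{proof}

For instance, $\F_{K_5}$ is a fourfold lattice pyramid over a unit square. Its Ehrhart series is $(1+\xi)/(1-\xi)^7$, so every reduced form of $K_5$ has $c_0(t)=2t^7-t^6$. By the one-parameter case of \cite[Theorem 16]{M2}, the corollary also shows that no reduction tree of $K_n$, $n\geq5$, has the extra strong embeddable property.

\section{The hypotheses cannot be dropped}\label{sec:sharp}

We first show that the nonnegativity in Theorem \ref{main} (b) does not extend to all reduction trees. It fails even for complete graphs, with only the variable $x_{1n}$ retained.

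\begin{theorem}\label{bad}
For every $n\geq9$ there is a reduction tree $R$ of $K_n$ such that the coefficient of $\beta t$ in $Q_R(\beta-1,1+t)$ is negative.
\end{theorem}

\begin{proof}
Denote this coefficient by $g(R)$, for a reduction tree $R$ of any graph on $[n]$. We bound $g$ for the canonical tree, and then lower it by many independent modifications.

\emph{Step 1: an upper bound.} For the canonical tree of $K_n$, equation \eqref{product} shows that $g$ counts the pairs $(w,L)$ with $L$ a full dimensional leaf, $w\in W\cap L$ and $|D(L)\setminus\{w\}|=1$. Suppose $D(L)\setminus\{w\}=\{p\}$. Then $L=L(w+p)$ in the notation of the proof of Theorem \ref{shell}, so $w$ and $p$ determine $L$. There are $2^{n-2}$ choices of $w$ and fewer than $2^n$ choices of $p$. Hence $g(R_{K_n}^{\cO})\leq4^{n-1}$.

\emph{Step 2: a local modification.} Let $T,T'$ be reduction trees of the same graph. The difference $Q_{T'}(\beta-1,1+t)-Q_T(\beta-1,1+t)$ is divisible by $t$ by Lemma \ref{inv}, and by $\beta$ by \eqref{ehr}. So if $T$ occurs as a subtree after $\ell$ middle steps, replacing it by $T'$ changes $g$ by $(-1)^\ell(g(T')-g(T))$.

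Call an edge $(1,j)$ inert if no edge leaves $j$. Inert edges are never reduced, and they multiply the reduced form by a power of $1+t$. They therefore do not affect $g(T')-g(T)$.

Let $J_\gamma$ have the edges $a=(1,n-2)$, $b=(n-2,n-1)$, $c=(n-1,n)$ and $\gamma$ copies of $(1,n-1)$. By Example \ref{path}, the canonical tree of $J_0$ gives $(1+t)(1+3\beta+\beta^2)$, since all its leaves contain $abc$. If we instead reduce $(b,c)$ first at the node $\{ab,b,c\}$, we get $(1+t)(1+2\beta+\beta^2)+\beta$. These two trees have different values of $g$.

From $J_\gamma$, a sequence of $\gamma$ right steps on $(1,n-1),(n-1,n)$ leads to $J_0$ with inert edges added. So $g$ is not constant on the trees of $J_\gamma$ either. Fix a tree $T_\gamma$ of $J_\gamma$ with
\[
\epsilon_\gamma=g(T_\gamma)-g(R_{J_\gamma}^{\cO})\neq0.
\]

\emph{Step 3: many places to modify.} In the canonical tree of $K_n$, we follow branches that remove all edges leaving $j$, for $j=2,\dots,n-3$ in turn. When $j$ is reached, it has $n-j$ outgoing edges. It has at least $j-1$ incoming edges, since reductions at earlier vertices never lower its indegree, and all of them start at $1$.

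Put $r_j=\min(j-1,n-j)$. At $j$, take $r_j-1$ arbitrary steps, then left steps until one outgoing edge remains, and finally a left or a middle step. In this way we reach
\[
N_n=\prod_{j=2}^{n-3}2\cdot3^{r_j-1}=2^{n-4}\,3^{\lfloor(n-1)^2/4\rfloor-n+1}
\]
nodes with pairwise disjoint subtrees.

At each of these nodes the next pair reduced is $(1,n-2),(n-2,n)$. Take right steps until two copies of $(1,n-2)$ remain. Then take either one middle step, or a right step followed by a left step. Both choices lead to the same graph $J_\gamma$, up to inert edges, and their numbers $\ell$ of middle steps differ by one. Insert $T_\gamma$ at the choice with $(-1)^\ell\epsilon_\gamma<0$.

The resulting tree has $g\leq4^{n-1}-N_n$. Now $N_9=2^53^8>4^8$, and $N_{n+1}/N_n=2\cdot3^{\lfloor n/2\rfloor-1}>4$ for $n\geq9$. Hence $g<0$.
\end{proof}

Next we show that ``ordered'' cannot be weakened to ``simplicial'' in Theorem \ref{main} (c), even if embeddability is assumed.

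\begin{proposition}\label{multi}
There is a simplicial reduction tree $R$ for which $Q_R(\one;\bb-\one)$, with $\beta_{a,b}=\beta_{\ini(a)}$, has a negative coefficient. It has the extra strong embeddable property of \cite{M2}.
\end{proposition}

\begin{proof}
Let $T$ be the tree of Example \ref{path}. Let $T'$ be the ordered tree of the same graph with the list $(b,c),(a,bc),(a,b)$. The two trees have the same eleven leaves, but
\[
Q_{T'}(\one;\bb-\one)=1+2\beta_1+\beta_2+\beta_1\beta_2.
\]
Add the edges $(5,6),(6,7)$ and reduce them first. Continue with $T$ in the left and right children, and with $T'$ in the middle child. The resulting tree $R$ has the same leaves as the ordered tree that uses $T$ in all three children, so it is simplicial. We have
\[
Q_R(\one;\bb-\one)=2(1+2\beta_1+\beta_2+\beta_1^2)+(\beta_5-1)(1+2\beta_1+\beta_2+\beta_1\beta_2),
\]
and the coefficient of $\beta_1\beta_2$ is $-1$.

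For the last assertion we use the terminology of \cite{M2}. The trees $T$ and $T'$ are strongly embeddable by inspection. In both, the preceding facets of the five leaves in Example \ref{path} are obtained by deleting one element of $\emptyset$, $\{c\}$, $\{b\}$, $\{bc\}$, $\{c,bc\}$, respectively. So adding the edge $(6,7)$ is an embedding of the required kind at the root of $R$. The extra condition is vacuous, since no edge $(1,7)$ occurs.
\end{proof}

The same weakening is impossible in Theorem \ref{regular}.

\begin{proposition}
Some simplicial reduction tree gives a nonregular triangulation.
\end{proposition}

\begin{proof}
Take an edge $p_1=(1,2)$ and two copies $r_1,r_1'$ of $(2,5)$. Take also an edge $p_2=(3,4)$, two copies $r_2,r_2'$ of $(4,5)$, and an edge $b=(5,6)$. Start with the ordered partial tree given by the list $(p_1,r_1),(p_1,r_1'),(p_2,r_2),(p_2,r_2')$. In its complex $\Delta$ the vertices
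\[
a_1=p_1r_1',\qquad a_2=p_2r_2',\qquad a_3=r_1,\qquad a_4=r_2
\]
form an induced $4$-cycle.

It remains to reduce the pairs $(a,b)$ with $\fin(a)=5$. Give priority to the paths other than the $a_i$, in a fixed order, and let $a_i$ precede $a_{i+1}$, with indices modulo $4$. This rule is a linear order on the relevant paths of each face of $\Delta$, and it is compatible with inclusion of faces. The resulting edge subdivisions of the faces, described in the Appendix, agree on common subfaces. So the completed tree is simplicial.

Each set $\{a_ib,a_{i+1}\}$ is a face of the final complex. The sum of its two routes equals the sum of the routes of $a_i$ and $a_{i+1}b$. Heights $\omega$ inducing the triangulation would therefore satisfy
\[
\omega(a_ib)-\omega(a_i)<\omega(a_{i+1}b)-\omega(a_{i+1})
\]
for all four $i$. Adding these inequalities gives a contradiction.
\end{proof}

\section{Appendix}

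\begin{proof}[Proof of Theorem \ref{regular}]
We grow the ordered tree $R$ in rounds, beginning with the root $R_0$. Given $R_k$, let $(a,b)$ be the first listed pair that is contained in some leaf of $R_k$. Reduce it in every leaf containing it, and call the result $R_{k+1}$. In each such leaf $(a,b)$ is the first listed pair. So $R_{k+1}$ is a subtree of $R$, and the process ends with $R$.

Let $\Delta_0$ be the simplex on $E$. Obtain $\Delta_{k+1}$ from $\Delta_k$ by replacing each face $F\supset\{a,b\}$ with $F_1,F_2,F_3$ and keeping the other faces. This is the stellar subdivision of the edge $\{a,b\}$, with new vertex $v=ab$. By \eqref{cut} and induction, $\Delta_k$ is a simplicial complex, the cones $C_F^\circ$ for $F\in\Delta_k$ partition $\R^E_{\geq0}$, and the leaves of $R_k$ are the faces with $C_F^\circ\subset\R^E_{>0}$. Since $C_L=\bigsqcup_{F\subset L}C_F^\circ$, the tree $R_k$ is simplicial and $\Delta(R_k)=\Delta_k$.

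Suppose $\Delta_k$ is flag, and let $S$ be a clique of $\Delta_{k+1}$. Then $S$ does not contain both $a$ and $b$. If $v\notin S$, then $S$ is a face of $\Delta_k$ that was kept. If $v\in S$, then $F=(S\setminus\{v\})\cup\{a,b\}$ is a clique of $\Delta_k$, hence a face, and $S$ lies in $F_1$ or $F_2$. So every $\Delta_k$ is flag, and so is its join with a simplex.

For regularity we construct continuous functions $\psi_k$ on $\R^E_{\geq0}$ that are linear on the cones of $\Delta_k$ and have a strictly convex bend across every interior wall. Take $\psi_0=0$. For a vertex $p$ of $\Delta_k$, let $\lambda_p$ be linear on the cones of $\Delta_k$, with value $1$ at $p$ and $0$ at the other vertices. Put
\[
\psi_{k+1}=\psi_k-\varepsilon\min(\lambda_a,\lambda_b).
\]
The minimum vanishes on $C_F$ unless $\{a,b\}\subset F$. On a maximal cone $C_H$ with $\{a,b\}\subset H$, it equals $\lambda_b$ on $C_{H_1}$ and $\lambda_a$ on $C_{H_2}$. Thus $\psi_{k+1}$ is linear on the cones of $\Delta_{k+1}$, and it has a strictly convex bend across each new wall $C_{H_3}$. Every other interior wall lies in an interior wall of $\Delta_k$. There the bend remains strictly convex when $\varepsilon>0$ is small.

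The orthant is convex, so the final function $\psi$ is convex. Its domains of linearity are exactly the cones of the full dimensional leaves. If $R$ is a reduction tree, then $\psi\circ\pi$ is a convex function on $\F_{\widetilde G}$ whose domains of linearity are the corresponding unimodular simplices $\Sigma_L$. Hence the triangulation is regular.
\end{proof}

\end{document}
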